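# A short proof of the moment bounds for edge averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zuo recently determined, up to logarithms, the worst-case consensus time of the edge-averaging process with i.i.d. initial opinions in $L^p$. We give a short self-contained proof. The energy and supermartingale estimates of the existing proof are replaced by one induction, which compares sums over vertex sets with a gambler's-ruin probability. An optional refinement removes the logarithmic loss: for fixed $p$ and $\varepsilon$, the worst case has order exactly $n^{\max(3-p,\,2/p)}$.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices. Each edge carries an independent rate-one Poisson clock. When a clock rings, the values at the two ends of its edge are replaced by their average. Let $f_t:V\to\mathbb R$ be the profile at time $t$, where $f_0$ is independent of the clocks. Put
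$$\operatorname{osc}f=\max f-\min f,\qquad \tau_\varepsilon=\tau_\varepsilon(f_0)=\inf\{t\ge0:\operatorname{osc}f_t\le\varepsilon\}.$$
Throughout, $C$ and $c$ are positive absolute constants whose values may change. In particular, they do not depend on $p$.

Spectral bounds for arbitrary profiles go back to Boyd, Ghosh, Prabhakar and Shah [2]; see also [1]. For i.i.d. values in $[-1,1]$, Elboim, Peres and Peretz [3] proved $\mathbb E\tau_\varepsilon\le C\varepsilon^{-4}\log^2n$. They showed that this is sharp on cycles for fixed $\varepsilon<1/3$ and large $n$. The best known results under a moment assumption are those of Zuo [7, Theorems 1.3–1.5], which we prove in the following form.

**Theorem 1.** Let $0<\varepsilon\le1$.

**(a)** If $\mathbb E|f_0(v)|\le1$ for all $v$, with no independence assumed between vertices, then $\mathbb E\tau_\varepsilon\le Cn^2\log(2/\varepsilon)$.

In (b) and (c), let $1\le p<\infty$ and $\varepsilon\ge n^{1/p-1}$.

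**(b)** If the $f_0(v)$ are i.i.d. copies of $X$ with $\mathbb E|X|^p\le1$, then
$$\mathbb E\tau_\varepsilon\le C\log^2n\cdot\begin{cases}n^{3-p}\varepsilon^{-p},&p<2,\\ n^{2/p}\varepsilon^{-2}+\varepsilon^{-4},&p\ge2.\end{cases}$$

**(c)** Let $G$ be the $n$-cycle. There is a symmetric $X$ with $\mathbb E|X|^p\le1$ whose i.i.d. copies give
$$\mathbb E\tau_\varepsilon\ge c\cdot\begin{cases}n^{3-p}\varepsilon^{-p},&p<2,\\ n^{2/p}\varepsilon^{-2}+\min(\varepsilon^{-4},n^2),&p\ge2.\end{cases}$$
For $p\ge2$, the same $X$ works for all admissible $\varepsilon$.

Part (b) is slightly stronger than [7, Theorem 1.4], which assumes $\varepsilon>Cn^{1/p-1}\log n$ and has the factor $\log^2(n/\varepsilon)$. Part (c) corrects the printed statement of [7, Theorem 1.5] in two places. The term $\varepsilon^{-4}$ is capped at $n^2$. Also, for $1<p<2$ the law of $X$ depends on $\varepsilon$, as it does in the proof in [7]. The appendix shows that the statement is false without either correction.

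**What is new.** The upper bounds in [7] rest on three separate drift estimates:

1. the dispersion bound [3, Lemma 2.2], proved from a Nash-type inequality and an exponential supermartingale, and then turned into an entrywise bound using time reversal;
2. a spectral-gap estimate for times beyond $n^2$;
3. a dyadic optional-stopping argument for deterministic profiles.

Lemma 3 below replaces all three. It holds at all time scales, and its proof is a short combinatorial induction. Our lower bound also avoids the large-deviation result [3, Theorem 5.1] used in [7]. We use no result from [3] or [7].

Sections 2–4 are the whole proof of Theorem 1. Section 5, which is not needed for it, proves the following improvement.

**Theorem 2.** Under the hypotheses of Theorem 1(b),
$$\mathbb E\tau_\varepsilon\le C\cdot\begin{cases}n^{3-p}\varepsilon^{-p},&p\le2,\\ n^{2/p}\varepsilon^{-2}+\varepsilon^{-4}\log^2(2+n\varepsilon^2),&p>2.\end{cases}$$

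This matches Theorem 1(c) up to an absolute constant whenever $p\le2$ or $\varepsilon\ge n^{-1/p}\log n$. For fixed $p<2$ and fixed $\varepsilon$, the exact order already follows from [7, Remark 4.3].

**Credit.** Tracking the largest mass of a set of a given size is an idea of Lovász and Simonovits [5]. Waiting for an edge that joins the larger values to the smaller ones appears in [6]. The truncation in Section 3 and the sign flip in Section 4 follow [7]. The Chebyshev step in Section 4 follows [3].

Besides standard facts about simple random walk, we use two textbook inequalities.

- *Bernstein.* If $Z$ is a sum of independent centered variables, each bounded in absolute value by $b$, and $\operatorname{Var}Z\le D$, then $\mathbb P(|Z|>s)\le2\exp\big(-s^2/(2D+2bs/3)\big)$.
- *Paley–Zygmund.* If $W\ge0$, then $\mathbb P(W\ge\frac12\mathbb EW)\ge(\mathbb EW)^2/(4\,\mathbb EW^2)$.

**Notation.** We write $\|f\|_1=\sum_v|f(v)|$. The mean $\bar f=\frac1n\sum_vf_t(v)$ is constant in time, and $\operatorname{osc}f_t$ is nonincreasing. Moreover $f_t=M_tf_0$, where $M_t$ is a doubly stochastic matrix determined by the clocks.

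## 2. Comparison with gambler's ruin

Let $u_N(j)$ be the probability that simple random walk started at $j$ lies in $\{1,\dots,n-1\}$ at all steps $0,\dots,N$. Thus $u_N(0)=u_N(n)=0$, and for $0<j<n$,
$$u_0(j)=1,\qquad 2u_{N+1}(j)=u_N(j-1)+u_N(j+1).$$
Write $u_N=u_N(1)=u_N(n-1)$. Then
$$u_N\le N^{-1/2},\qquad u_{N+n^2}\le u_N/4. \tag{1}$$
The first bound holds because the reflection principle gives $u_N\le2^{-N}\binom N{\lfloor N/2\rfloor}$. The second holds because the expected exit time from any $j$ is $j(n-j)\le n^2/4$.

**Lemma 3.** For every deterministic $f_0$ and every integer $N\ge0$, there is a random time $T$ with $\mathbb Ee^{T/2}\le2\cdot4^N$ such that
$$\max_v|f_t(v)-\bar f|\le u_N\|f_0\|_1\qquad\text{for all }t\ge T.$$

*Proof.* Assume $\|f_0\|_1=1$, and put $F_t(S)=\sum_{v\in S}(f_t(v)-\bar f)$. By induction on $N$, we construct stopping times $T_N(j)$ with $\mathbb Ee^{T_N(j)/2}\le4^N$ such that
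$$F_t(S)\le u_N(j)\qquad\text{whenever }|S|=j\text{ and }t\ge T_N(j).$$
If $j\in\{0,n\}$ or $N=0$, take $T_N(j)=0$. This works because $F_t(\emptyset)=F_t(V)=0$ and $F_0(S)=\sum_v(\mathbf 1_S(v)-|S|/n)f_0(v)\le1$.

For the inductive step, let $0<j<n$ and $\sigma=\max\{T_N(j-1),T_N(j+1)\}$. Call a $j$-element set $S$ *heavy* at time $t$ if $F_t(S)>u_{N+1}(j)$.

*At each time $t\ge\sigma$, at most one set is heavy.* Indeed, given distinct $j$-element sets $S$ and $S'$, choose $z\in S'\setminus S$. Then
$$F_t(S)+F_t(S')=F_t(S\cup\{z\})+F_t(S'\setminus\{z\})\le u_N(j+1)+u_N(j-1)=2u_{N+1}(j).$$

The sum $F_t(S)$ changes only when an edge $vw$ with $v\in S$ and $w\notin S$ rings. Just after such a ring, $S$ and $(S\setminus\{v\})\cup\{w\}$ have equal sums. If the ring occurs after $\sigma$, uniqueness implies that neither set is heavy. So no set becomes heavy after $\sigma$, and a set that is heavy at time $\sigma$ stops being heavy as soon as an edge leaving it rings.

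Since $G$ is connected, such an edge exists. Choose one at time $\sigma$ by a fixed rule, or choose any edge if no set is heavy. Let $T_{N+1}(j)$ be its next ring. By the strong Markov property, $T_{N+1}(j)-\sigma$ is exponential with mean one and independent of $\sigma$. Hence
$$\mathbb Ee^{T_{N+1}(j)/2}=2\,\mathbb Ee^{\sigma/2}\le2(4^N+4^N)=4^{N+1}.$$

Finally, take $T=\max\{T_N(1),T_N(n-1)\}$ and note that $f_t(v)-\bar f=F_t(\{v\})=-F_t(V\setminus\{v\})$. ∎

For $N\ge1$, Markov's and Jensen's inequalities give $\mathbb P(T>5N)\le2e^{-N}$ and $\mathbb ET\le5N$. We record one consequence of each.

First, apply the lemma with $N=k^2$ to the indicator function of each vertex. For every integer $k\ge1$,
$$\max_{v,w}\Big|M_{5k^2}(v,w)-\frac1n\Big|\le\frac1k\qquad\text{with probability at least }1-2ne^{-k^2}. \tag{2}$$

Second, for deterministic $f$ and every $\varepsilon>0$,
$$\mathbb E\tau_\varepsilon(f)\le Cn^2\log\Big(1+\frac{\|f\|_1^2}{n^2\varepsilon^2}\Big). \tag{3}$$
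To see this, put $r=\|f\|_1/\varepsilon$. If $r\le1$, then $\tau_\varepsilon=0$. Otherwise $\mathbb E\tau_\varepsilon\le5N$ whenever $u_N\le1/(2r)$. By (1), we may take $N=\lceil4r^2\rceil$ if $r\le n$, and $N=n^2(1+\lceil\log_4(2r/n)\rceil)$ if $r>n$.

## 3. The upper bounds

**Proof of Theorem 1(a).** Apply (3) conditionally on $f_0$. Since $\log(1+y^2)\le2\log(1+y)$ for $y\ge 0$, Jensen's inequality gives
$$\mathbb E\tau_\varepsilon\le Cn^2\log\Big(1+\frac{\mathbb E\|f_0\|_1}{n\varepsilon}\Big). \tag{4}$$
Now use $\mathbb E\|f_0\|_1\le n$. ∎

**Proof of Theorem 1(b).** Put $B=n^{1/p}$ and $q=\min(p,2)$. The hypothesis on $\varepsilon$ says that $B\le n\varepsilon$. Split $f_0=g+h$, where $g=f_0\mathbf 1_{|f_0|\le B}$. Running both parts with the same clocks gives
$$\tau_\varepsilon(f_0)\le\tau_{\varepsilon/2}(g)+\tau_{\varepsilon/2}(h).$$

*Large values.* Let $H=\|h\|_1$. For $1\le s\le p$ we have $\sum_v\mathbb E|h(v)|^s\le nB^{s-p}=B^s$. The function $y\mapsto y^{q-1}$ is subadditive and concave, and $h(v)$ is independent of $H-|h(v)|$. Therefore
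$$\mathbb EH^q=\sum_v\mathbb E\big[|h(v)|H^{q-1}\big]\le\sum_v\mathbb E|h(v)|^q+(\mathbb EH)^q\le2B^q.$$
Since $\log(1+y^2)\le2y^q$, estimate (3) yields
$$\mathbb E\tau_{\varepsilon/2}(h)\le Cn^{2-q}(B/\varepsilon)^q. \tag{5}$$
The right side is $Cn^{3-p}\varepsilon^{-p}$ for $p\le2$ and $Cn^{2/p}\varepsilon^{-2}$ for $p\ge2$.

*Small values.* The moment $\mathbb E|g(v)|^m$ is at most $1$ if $m\le p$, and at most $B^{m-p}$ if $m\ge p$. So
$$\mathbb E|g(v)|^m\le1+B^m/n\qquad(m\ge2). \tag{6}$$
With $\kappa=B/\varepsilon+\varepsilon^{-2}$, we thus have $|g(v)|\le\kappa\varepsilon$ and $\mathbb Eg(v)^2\le\kappa\varepsilon^2$.

Let $t=5k^2$, and condition on clocks for which the bound in (2) holds. Fix $v$ and put $a_w=M_t(v,w)-1/n$. Then
$$\sum_wa_w=0,\qquad|a_w|\le\frac1k,\qquad\sum_wa_w^2=\sum_wa_wM_t(v,w)\le\frac1k. \tag{7}$$
Hence $g_t(v)-\bar g=\sum_wa_w\big(g(w)-\mathbb Eg(w)\big)$. Bernstein's inequality, with $b=2\kappa\varepsilon/k$ and $D=\kappa\varepsilon^2/k$, shows that $|g_t(v)-\bar g|>\varepsilon/4$ with probability at most $2e^{-k/(40\kappa)}$. A union bound gives, for every integer $k\ge1$,
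$$\mathbb P\big(\tau_{\varepsilon/2}(g)>5k^2\big)\le2ne^{-k^2}+2ne^{-k/(40\kappa)}\le4ne^{-k/(40\kappa)}.$$
Consequently,
$$\mathbb E\tau_{\varepsilon/2}(g)\le\sum_{k\ge0}5(2k+1)\min\{1,4ne^{-k/(40\kappa)}\}\le C\kappa^2\log^2n.$$

Together with (5), this proves the case $p\ge2$. If $p\le2$, then $B\varepsilon\ge B^2/n\ge1$, so $\kappa\le2B/\varepsilon$. Since $B/\varepsilon\le n$, we also have
$$(B/\varepsilon)^2\le n^{2-p}(B/\varepsilon)^p=n^{3-p}\varepsilon^{-p}, \tag{8}$$
which finishes the proof. ∎

## 4. The lower bound

**Proof of Theorem 1(c).** Put $x=n\varepsilon$ if $p<2$, and $x=n^{1/p}$ if $p\ge2$. In both cases $n^{1/p}\le x\le n\varepsilon$. Let $X$ be symmetric, with $|X|=x/2$ with probability $x^{-p}$ and $|X|=1/2$ otherwise. Then $\mathbb E|X|^p\le2^{1-p}\le1$. Given $|f_0|$, the signs of the $f_0(v)$ are independent and fair.

*Mass spreads slowly.* For real $k\in[16,n]$, put $r=\lfloor k/16\rfloor$ and $t=r^2/4\ge ck^2$. Let $\mu$ be either the row or the column of $M_t$ indexed by a vertex $o$. We have $\mathbb EM_t=e^{-t\mathcal L/2}$, where $\mathcal L$ is the graph Laplacian. So in both cases $\mathbb E\mu$ is the time-$t$ law of rate-one simple random walk from $o$.

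By Chebyshev's inequality, the expected $\mu$-mass at distance at least $r$ from $o$ is at most $1/4$. Thus, with probability at least $1/2$, half of the mass lies on fewer than $2r$ vertices. On this event, Cauchy–Schwarz gives
$$Q:=\sum_v\Big(\mu(v)-\frac1n\Big)^2=\sum_v\mu(v)^2-\frac1n>\frac1{8r}-\frac1n\ge\frac1k. \tag{9}$$

*One large value.* With probability $1-(1-x^{-p})^n\ge nx^{-p}/2$, some vertex $o$ has $|f_0(o)|=x/2$. Condition on such an $|f_0|$, and put $k=x/(2\varepsilon)\le n$. We claim that the conditional mean of $\tau_\varepsilon$ is at least $ck^2$.

If $k\ge16$, take $\mu$ to be the column. On the event (9), $\operatorname{osc}\mu\ge\max\mu-1/n\ge Q>1/k$. The two choices of sign at $o$ give profiles $f_t$ that differ by $x\mu$. At least one of them therefore has oscillation greater than $x/(2k)=\varepsilon$. So $\tau_\varepsilon>t$ with probability at least $1/4$.

If $k<16$, fix a neighbor of $o$. With probability $e^{-3}/2$, the two vertices have opposite signs and neither is updated by time $1$. Their values then differ by more than $1$, so $\tau_\varepsilon>1$. This proves the claim, and hence
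$$\mathbb E\tau_\varepsilon\ge c\,nx^{2-p}\varepsilon^{-2}.$$
The right side is $cn^{3-p}\varepsilon^{-p}$ for $p<2$ and $cn^{2/p}\varepsilon^{-2}$ for $p\ge2$.

*Many small values.* It remains to prove $\mathbb E\tau_\varepsilon\ge ck^2$ for $p\ge2$ and $k=\min(n,\varepsilon^{-2}/8)$. By the previous bound, we may assume $k\ge16$. Take $\mu$ to be a row, and condition on $|f_0|$ and on clocks satisfying (9). Then
$$Z=f_t(o)-\bar f=\sum_v\big(\mu(v)-1/n\big)f_0(v)$$
is a weighted sum of independent fair signs. It satisfies $\mathbb EZ^2\ge Q/4>2\varepsilon^2$ and $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. By Paley–Zygmund, $\operatorname{osc}f_t\ge|Z|>\varepsilon$ with conditional probability at least $1/12$. Thus $\mathbb E\tau_\varepsilon\ge t/24\ge ck^2$. ∎

This completes the proof of Theorem 1.

## 5. Removing the logarithm

**Proof of Theorem 2.** Keep the notation of Section 3, and put
$$K=128\max\big\{B/\varepsilon,\ \varepsilon^{-2}\log(2+n\varepsilon^2)\big\}.$$
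If $p\le2$, then $n\varepsilon^2\ge1$, so $\log(2+n\varepsilon^2)\le2\sqrt n\,\varepsilon\le2B\varepsilon$ and $K\le256B/\varepsilon$. By (5) and (8), it therefore suffices, for every $p$, to prove
$$\mathbb E\tau_{\varepsilon/2}(g)\le CK^2. \tag{10}$$

Write $M_{10k^2}=M'M$, where $M=M_{5k^2}$ and $M'$ is an independent copy of $M$. Both satisfy the bound in (2), except with probability at most $4ne^{-k^2}$. Condition on such clocks and put $Z=Mg-\bar g$, so that $g_{10k^2}-\bar g=M'Z$. Jensen's inequality, applied to each row of $M'$, gives for every real $\lambda$
$$\max_ve^{\lambda(M'Z)(v)}\le\Big(\frac1k+\frac1n\Big)\sum_ve^{\lambda Z(v)}. \tag{11}$$
This will replace the factor $n$ in the union bound by $1+n/k$.

Next we use all the moments in (6), as in the Fuk–Nagaev inequalities [4]. Put
$$\theta=\tfrac18\min\big\{\log(1+\varepsilon),\ B^{-1}\log(1+n\varepsilon/B)\big\},\qquad\lambda=\pm k\theta.$$
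Then $e^\theta-1\le\varepsilon/8$ and $e^{\theta B}-1\le n\varepsilon/(8B)$. By (7), $\sum_wa_w=0$ and $\sum_w|ka_w|^m\le k$ for $m\ge2$. Hence
$$\begin{aligned}\log\mathbb Ee^{\lambda Z(v)}&\le\sum_w\big(\mathbb Ee^{\lambda a_wg(w)}-1\big)\le k\sum_{m\ge2}\frac{\theta^m}{m!}\Big(1+\frac{B^m}n\Big)\\&\le\frac{k\theta}2\Big(e^\theta-1+\frac Bn\big(e^{\theta B}-1\big)\Big)\le\frac{k\theta\varepsilon}8.\end{aligned}$$
Apply (11) and Markov's inequality to the event $\max_v|(M'Z)(v)|>\varepsilon/4$. This gives
$$\mathbb P\big(\tau_{\varepsilon/2}(g)>10k^2\big)\le4ne^{-k^2}+2(1+n/k)e^{-k\theta\varepsilon/8}. \tag{12}$$

Since $\log(1+\varepsilon)\ge\varepsilon/2$ and $n\varepsilon\ge B$, our choices of $K$ and $\theta$ give
$$K\theta\varepsilon/8\ge\min\big\{\log(2+n\varepsilon^2),\ 2\log(1+n\varepsilon/B)\big\}\ge\log(2+n/K).$$
For $k\ge K$, the second term of (12) is therefore at most $2(2+n/K)^{1-k/K}\le4\cdot2^{-k/K}$. The first term obeys the same bound, because $K\ge128$ and $K\ge\varepsilon^{-2}\log(1+n\varepsilon^2)\ge\log n$. Summing over $k$ as in Section 3 proves (10). ∎

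## Appendix. The two corrections in Theorem 1(c) are necessary

**The cap at $n^2$.** Let $p\ge2$ and $s=5n^2$. By (2) and (7) with $k=n$, and since $\sum_wa_w^2\le1$ always,
$$\mathbb E(f_s(v)-\bar f)^2\le\frac1n+2ne^{-n^2}\le\frac2n.$$
Applying (4) to the profile $f_s-\bar f$ gives
$$\mathbb E\tau_\varepsilon\le5n^2+Cn^2\log\Big(1+\sqrt{2/(n\varepsilon^2)}\Big).$$
This is $o(\varepsilon^{-4})$ whenever $n\varepsilon^2\to0$, for example when $p=4$ and $\varepsilon=n^{-3/4}$. So a lower bound of order $\varepsilon^{-4}$ is possible only when $n\varepsilon^2$ is bounded below, and in that range Theorem 1(c) provides it.

**The dependence of $X$ on $\varepsilon$.** Fix $1<p<2$, and let $X$ be any law with $\mathbb E|X|^p\le1$. By (3) and (10),
$$\mathbb E\tau_\varepsilon\le C(B/\varepsilon)^2+Cn^2\,\mathbb E\log\Big(1+\frac{4H^2}{n^2\varepsilon^2}\Big),$$
where $H$ does not depend on $\varepsilon$ and $\mathbb EH^p\le2n$. Substituting $y=n\varepsilon$ gives
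$$\int_{B/n}^1\frac{\mathbb E\tau_\varepsilon}{n^{3-p}\varepsilon^{-p}}\frac{d\varepsilon}\varepsilon\le\frac C{2-p}+\frac Cn\,\mathbb E\int_0^\infty y^{p-1}\log\Big(1+\frac{4H^2}{y^2}\Big)dy.$$
The inner integral equals $H^p$ times a finite constant depending only on $p$, so the right side is bounded uniformly in $n$ and $X$. If one $X$ gave the lower bound for every admissible $\varepsilon$, the left side would be at least $c(1-1/p)\log n$. This is impossible for large $n$.
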